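\documentclass[10pt,a4paper]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}

\newcommand{\defin}[1]{\emph{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Gray codes for polymatroids and totally unimodular systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Naddef and Pulleyblank proved that the skeleton of a $0/1$-polytope is a hypercube or is Hamilton-connected. Merino and M\"utze built a general method for generating Gray codes on these skeleta, and asked whether it extends to larger alphabets. We give a positive answer for box-integer polytopes. We also extend the dichotomy of Naddef and Pulleyblank to the integer points of polymatroid base polytopes and of totally unimodular systems: unless the polytope is a grid, these points have a cyclic Gray code, and with one further exception on four points, they have a Gray code between any two vertices of the polytope.
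\end{abstract}

A \defin{Gray code} lists the members of a finite family so that each one arises from its predecessor by a small change, called a flip. In other words, it is a Hamiltonian path in the \defin{flip graph} of the family, and it is \defin{cyclic} if this path closes into a cycle. We refer to~\cite{mutze} for a survey.

For families of sets, a general theory is available. Holzmann and Harary~\cite{hh} found cyclic Gray codes for the bases of a matroid under element exchanges. Naddef and Pulleyblank~\cite{np} later showed that the skeleton of every $0/1$-polytope either is a hypercube or has a Hamiltonian path between any two vertices. Merino and M\"utze~\cite{mm} showed how to compute a Hamiltonian path on such a skeleton by linear optimisation, and ended their article with the following question.

\begin{problem}[{\cite[Section 9]{mm}}]\label{prob:mm}
Does this theory extend from subsets of $\{0,1\}^n$ to sets of vectors over larger alphabets?
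\end{problem}

They point out the main obstacle: the skeleton of a general polytope need not have a Hamiltonian path. A classical test case over larger alphabets is that of \defin{bounded compositions}, the integer vectors with a given sum and given bounds on each entry, where a flip moves one unit between two entries. Ruskey and Savage~\cite{rs} and Walsh~\cite{walsh} gave Gray codes for them. Cyclic codes, which were the subject of a conjecture of Ruskey and Savage, and codes with prescribed ends were treated only recently~\cite{bounded}. Bounded compositions are the simplest instance of two much larger classes: the integer bases of a polymatroid, and the integer solutions of a totally unimodular system. This suggests a second, more precise question.

\begin{problem}\label{prob:np}
Does the dichotomy of Naddef and Pulleyblank extend to polymatroids and to totally unimodular systems? In particular, which of them have a cyclic Gray code?
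\end{problem}

We work with all the integer points of a polytope $P\subseteq\R^n$. A \defin{piece} of $P$ is a non-empty intersection of $P$ with a box $\{x: a\le x\le b\}$, where $a,b\in\Z^n$. It is a \defin{cell} if the box can be taken to be a \defin{unit box}, that is, with $b-a\in\{0,1\}^n$. The polytope $P$ is \defin{box-integer} if all its pieces have integer vertices. Its \defin{flip graph} $\F(P)$ has the integer points of $P$ as nodes, two of them being adjacent if they are the ends of an edge of a cell. Thus a flip changes each coordinate by at most one, and the flip graph of a $0/1$-polytope is its skeleton. Problem~\ref{prob:mm} has a simple answer in this setting.

\begin{theorem}\label{thm:path}
For every box-integer polytope $P\subseteq\R^n$, the graph $\F(P)$ has a Hamiltonian path. One can generate it with at most $2n$ linear optimisations over pieces of $P$ per step, keeping only the current point and $n$ signs between steps.
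\end{theorem}

To state our main result, we call \defin{corners} the vertices of a polytope, to distinguish them from the nodes of its flip graph. A \defin{base polytope} is a polytope
\[
\Bigl\{x\in\R^n : \sum_{i\in I}x_i\le f(I)\text{ for all }I\subseteq[n],\ \sum_{i\in[n]}x_i=f([n])\Bigr\},
\]
where $f$ is submodular and integer-valued, and $f(\emptyset)=0$. A \defin{totally unimodular polytope} is a non-empty set $\{x: Mx=c,\ a\le x\le b\}$, where $M$ is totally unimodular and $a,b,c$ are integer vectors. A \defin{grid} is a polytope
\[
p+[0,m_1]\,d_1+\dots+[0,m_k]\,d_k \qquad (k\ge0),
\]
where $p\in\Z^n$, the \defin{lengths} $m_j$ are positive integers, and the \defin{directions} $d_j$ are non-zero vectors of $\{0,\pm1\}^n$ with pairwise disjoint supports. Its flip graph is a Cartesian product of paths. A \defin{rhombus} consists of two adjacent triangles of the triangular lattice (see Section~\ref{sec:notation}).

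\begin{theorem}\label{thm:main}
Let $P$ be a base polytope, a totally unimodular polytope or a $0/1$-polytope. If $P$ is not a grid, then $\F(P)$ has a Hamiltonian cycle. If $P$ is neither a grid nor a rhombus, then $\F(P)$ has a Hamiltonian path between any two distinct corners of $P$.
\end{theorem}

Hence, in these classes, a cyclic Gray code exists unless the flip graph is a path, or a product of paths with an odd number of nodes. The flips are the expected ones (see Lemma~\ref{lem:classes}). In a base polytope, a flip moves one unit between two coordinates. In a totally unimodular polytope, it adds a circuit of $M$: for integer flows with capacities, or for contingency tables with bounded entries, it sends one unit around a single cycle.

For $0/1$-polytopes, Theorem~\ref{thm:main} is the theorem of~\cite{np}, and we claim nothing new for bounded compositions either. As in~\cite{np}, the proof cuts the polytope along a coordinate and concatenates two paths. We find the connecting flip by optimising a random linear function on both sides of the cut (see Section~\ref{sec:main}). The statement on corners fails for general box-integer polytopes (see Section~\ref{sec:examples}), and we leave open whether the statement on cycles holds for all of them.

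\section{Preliminaries}

\subsection{Notation and terminology}\label{sec:notation}

Let $P$ be a box-integer polytope. By a \defin{point} of $P$ we mean an integer point. Two points are \defin{joined} in $P$ if they are the ends of a Hamiltonian path of $\F(P)$. A point is joined to itself exactly when it is the only point of $P$.

A \defin{part} of $P$ is a non-empty face of a piece of $P$. A piece of a face is a face of a piece. So every part $Q$ is box-integer, the parts of $Q$ are parts of $P$, and $\F(Q)$ is a subgraph of $\F(P)$.

Given a coordinate $i$, the \defin{layers} of $P$ are the pieces $P\cap\{x_i=t\}$, and its \defin{slabs} are the pieces $P\cap\{s\le x_i\le t\}$, where $s,t\in\Z$. The first and last layers are \defin{extreme}; they are faces of $P$. A slab is \defin{thick} if it has at least two layers. By convexity, a thick slab has the same affine hull as $P$, and a layer that is not extreme has dimension $\dim P-1$.

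A vector $w\in\R^n$ is \defin{generic} if $x\mapsto w\cdot x$ is injective on the points of $P$. This excludes finitely many hyperplanes. For a generic $w$ and a part $Q$, we write $Q(w)$ for the corner of $Q$ that maximises $w\cdot x$.

A box-integer polygon is a \defin{patch} if it is a triangle contained in a unit box, or if some map $x\mapsto(\pm x_i,\pm x_j,\pm x_k)$ sends it bijectively onto a polygon
\[
\{y\in\R^3 : y_1+y_2+y_3=N,\ a\le y\le b\},\qquad N\in\Z,\ a,b\in\Z^3 .
\]
In the second case, the integer points of the plane $y_1+y_2+y_3=N$ form a triangular lattice. The preimage of a lattice point of the polygon is a piece, hence a point. The preimage of a lattice edge is a piece with two points, and these are adjacent by Lemma~\ref{lem:rung} below. Every cell is mapped into a unit triangle of the lattice. In both cases, we can therefore draw a patch as a convex polygon whose sides follow the lines of the triangular lattice, and its flips are the lattice edges. A \defin{rhombus} is a patch made of two unit triangles. It has two \defin{acute} corners, and two \defin{obtuse} corners, which are adjacent.

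Finally, $P$ is \defin{tame} if each of its two-dimensional parts is a grid or a patch. The parts of a tame polytope are tame.

The next lemma supplies the flips between layers.

\begin{lemma}\label{lem:rung}
Let $L$ and $L'$ be consecutive layers of a box-integer polytope $P$. For every generic $w$, the points $L(w)$ and $L'(w)$ are adjacent in $\F(P)$.
\end{lemma}
\begin{proof}
Let $i$ be the coordinate that defines the layers, and put $a=L(w)$ and $b=L'(w)$. The slab $Q$ between $L$ and $L'$ has integer corners, so it is the convex hull of $L\cup L'$. Add to $w\cdot x$ a multiple of $x_i$ so that the sum has the same value at $a$ and $b$. The set of maximisers of this function on $Q$ is the segment $ab$, which is thus an edge of $Q$.

Suppose that an integer $c$ lies strictly between $a_j$ and $b_j$ for some $j$. The edge $ab$ meets $\{x_j=c\}$ in a corner of the piece $Q\cap\{x_j=c\}$, and the $i$-th coordinate of this corner is not an integer, a contradiction. So $a$ and $b$ lie in a common cell of $Q$, and $ab$ is an edge of this cell.
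\end{proof}

In particular, every box-integer segment is a grid.

\subsection{Hamiltonicity of grids and patches}

Hamiltonian paths in rectangular grids~\cite{ips} and Hamiltonian cycles in convex regions of the triangular lattice~\cite{rz} are well studied. We prove the two statements that we need.

\begin{lemma}\label{lem:grid}
Let $u$ and $v$ be distinct corners of a grid. If all lengths are even, then $u$ and $v$ are joined. Otherwise, they are joined if and only if they differ in an odd number of directions of odd length.
\end{lemma}
\begin{proof}
If some length is odd, the flip graph is bipartite of even order, so the parity condition is necessary. We construct the paths by induction on the dimension $k$, the case $k=1$ being clear.

Let $k=2$. Number the points $(1,1),\dots,(a,b)$ so that $u=(1,1)$ and $v$ lies in row $a$. Traversing the rows back and forth leads to $(a,1)$ if $a$ is even, and to $(a,b)$ if $a$ is odd. If $b$ is odd, doing the same with the columns leads to $(a,b)$. The only case left is $v=(a,1)$ with $a$ and $b$ odd. Here we traverse the first row, and then the rest of the grid column by column from $(2,b)$.

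Let $k\ge3$. Choose a direction in which $u$ and $v$ differ, and let $m$ be its length. The grid is a stack of $m+1$ copies of a grid $L$. Let $H$ be the graph on the corners of $L$ whose edges are the joined pairs. We can traverse the copies one by one provided that $H$ has a walk with $m+1\ge2$ edges from $u$ to the projection of $v$. By induction, $H$ is complete on at least four nodes or complete bipartite. In the first case the walk always exists. In the second, the hypothesis says that its two ends lie on opposite sides exactly when $m$ is even, so it exists as well.
\end{proof}

\begin{lemma}\label{lem:patch}
Two distinct corners $u$ and $v$ of a patch $T$ are joined, unless $T$ is a rhombus and both are obtuse.
\end{lemma}
\begin{proof}
We work in the triangular lattice, by induction on the number of points. The statement is clear for a unit triangle and for a rhombus, so we exclude these patches.

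Let $uz$ be a side of $T$ that does not contain $v$, and let $z'$ be the point next to $z$ on the other side at $z$. We claim that $u$ and $v$ are joined if $z'\neq v$. The points outside $uz$ span a smaller patch or a segment $T'$, of which $z'$ and $v$ are corners. If they are joined in $T'$, we walk along the side from $u$ to $z$, step to $z'$, and continue in $T'$.

Otherwise $T'$ is a rhombus with obtuse corners $z'$ and $v$. Call its acute corners $p$ and $q$, where $pz'$ is the side parallel to $uz$. The angle $pz'q$ is $120^\circ$, so by convexity the angle $pz'z$ is $60^\circ$, and $z$ is adjacent to $p$. The points $u$ and $p$ are the other ends of two consecutive rows, so they are adjacent too. Hence $uz$ has length one, and $u,p,z,z',q,v$ is a Hamiltonian path. This proves the claim.

Suppose now that $u$ and $v$ are not joined, and let $uz$ be any side at $u$ that avoids $v$. By the claim, $zv$ is a side of length one. Exchanging the roles of $u$ and $v$, the side $uz$ has length one as well. If $uv$ is a side, then $T$ is a unit triangle. If not, this applies to both sides at $u$, and $T$ is a rhombus. Both were excluded.
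\end{proof}

\subsection{Reduction to tame polytopes}

Recall that a \defin{circuit} of a matrix is a non-zero vector of its kernel with minimal support. The circuits of a totally unimodular matrix can be scaled to have entries in $\{0,\pm1\}$, and we always scale them in this way.

\begin{lemma}\label{lem:classes}
Base polytopes, totally unimodular polytopes and $0/1$-polytopes are box-integer and tame. Two points of a base polytope are adjacent if and only if their difference has the form $e_i-e_j$. Two points of a totally unimodular polytope are adjacent if and only if their difference is a circuit of $M$.
\end{lemma}
\begin{proof}
\emph{$0/1$-polytopes.} Their parts are their faces. A two-dimensional face is parametrised by two of the coordinates, so it has three or four corners. If it has three, it is a patch. If it has four, every coordinate is an affine function from $\{0,1\}^2$ to $\{0,1\}$. Such a function depends on at most one variable, so the face is a grid.

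\emph{Base polytopes.} We use three standard facts~\cite{fujishige}. Base polytopes have integer corners. Their pieces and faces are base polytopes. Each of them is the product, over a partition of the coordinates into blocks $I$, of base polytopes in $\R^I$ of dimension $|I|-1$. So a one-dimensional part is parallel to some $e_i-e_j$. A two-dimensional part has, apart from singletons, either two blocks of size two or one block of size three. In the first case it is a grid. In the second, each defining inequality amounts to a bound on a single coordinate, so it is a patch.

\emph{Totally unimodular polytopes.} They have integer corners by the theorem of Hoffman and Kruskal (see~\cite[Chapter 19]{schrijver}), and their parts are totally unimodular polytopes with the same matrix. Let $Q$ be a part and let $I$ be the set of coordinates that are not constant on $Q$. No bound on these coordinates is tight in the relative interior of $Q$, so the linear space parallel to $Q$ is
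\[
V=\{z: Mz=0,\ z_l=0\text{ for all }l\notin I\}.
\]
If $\dim Q=1$, then $V$ is spanned by a circuit. If $\dim Q=2$, every non-zero vector of $V$ that vanishes on some coordinate of $I$ is a multiple of a circuit. Choose coordinates $i,j$ that parametrise $V$, and let $z^1,z^2\in V$ have the entries $(1,0)$ and $(0,1)$ there. Both are circuits. So on $Q$, each coordinate equals $\alpha x_i+\beta x_j$ plus an integer, with $\alpha,\beta\in\{0,\pm1\}$. The cases $\alpha\beta=1$ and $\alpha\beta=-1$ cannot both occur, since $z^1+z^2$ would then have entries $0$, $1$ and $\pm2$ on $I$. If neither occurs, $Q$ is a grid, and otherwise it is a patch.

In the last two classes, we have seen that every flip has the stated form. Conversely, if two points differ by $e_i-e_j$, respectively by a circuit, then the smallest piece containing them is the segment between them. This segment is a cell, so the points are adjacent.
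\end{proof}

Tameness ensures that the induction does not run into grids too early.

\begin{lemma}\label{lem:thick}
If a tame polytope $P$ has a thick slab that is a grid, then $P$ is a grid.
\end{lemma}
\begin{proof}
Let $A=p+\sum_j[0,m_j]\,d_j$ be such a slab, maximal for its coordinate $i$, and suppose that $A\neq P$. Write the elements of the common affine hull of $A$ and $P$ as $p+\sum_j\lambda_jd_j$. On this space, each coordinate is constant or equals $\pm\lambda_j$ plus an integer, for a single $j$. Let $d_1$ be the direction whose support contains $i$. Reversing $d_1$ if necessary, we may assume that the layer $L=\{\lambda_1=m_1\}$ of $A$ is followed by a layer $L'$ of $P$.

The midpoint of any element of $L'$ and any element of $L-d_1$ lies in $L$. Choosing the latter with $\lambda_j=0$ and then with $\lambda_j=m_j$, we get $0\le\lambda_j\le m_j$ on $L'$ for every $j\neq1$. So $L'\subseteq L+d_1$, and the inclusion is strict by maximality. As $\F(L)$ is connected, $L$ has points $x$ and $y=x\pm d_j$ with $x+d_1\in P$ and $y+d_1\notin P$.

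Consider the piece through $x$ on which only $\lambda_1$ and $\lambda_j$ vary. It has a quadrilateral cell with corners $x$, $y$, $y-d_1$ and $x-d_1$, so it is not a patch. It is therefore a grid with directions $d_1$ and $d_j$. Since it contains $x+d_1$ and $y$, it contains $y+d_1$, a contradiction.
\end{proof}

\section{Polytopes with missing Hamiltonian paths}\label{sec:examples}

The examples of this section explain the form of Theorem~\ref{thm:main}.

\paragraph{The skeleton is not enough.}
The Minkowski sum of the segments $e_1e_2$, $e_2e_3$, $e_3e_4$ and $e_4e_1$ is a base polytope, the rhombic dodecahedron. Its skeleton is bipartite with classes of sizes $6$ and $8$, so it has no Hamiltonian path. Its flip graph has one more node, the centre, and is Hamiltonian by Theorem~\ref{thm:main}.

\paragraph{Grids and rhombi are true exceptions.}
The flip graph of a grid is bipartite, so it has no Hamiltonian cycle if its order is odd. It has none in dimension at most one either. Every other grid has one, because its flip graph contains a spanning product of two non-trivial paths, one of which has even order. The obtuse corners of a rhombus separate its flip graph, so they are not joined.

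\paragraph{The ends cannot be arbitrary points.}
Consider the six non-negative integer vectors in $\Z^3$ with sum $2$. The corners $(0,2,0)$ and $(0,0,2)$ have degree two, and both are adjacent to $(0,1,1)$. So $(0,1,1)$ is not joined to $(2,0,0)$.

\paragraph{Box-integrality does not suffice to join the corners.}
The pentagon $\{x\in[0,2]^2: x_1+x_2\ge1\}$ is box-integer, and is neither a grid nor a patch. Four of its eight points have an even coordinate sum, and these are pairwise non-adjacent. They do not fit among the six inner nodes of a path, so the corners $(1,0)$ and $(0,1)$ are not joined.

\section{Gray codes for box-integer and tame polytopes}\label{sec:main}

We begin with Theorem~\ref{thm:path}. The order is the usual reflected one, as in the binary reflected Gray code and in Walsh's code for bounded compositions~\cite{walsh}. Lemma~\ref{lem:rung} shows that its steps are flips.

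\begin{proof}[Proof of Theorem~\ref{thm:path}]
For $\sigma\in\{\pm1\}^n$ and a piece $Q$, let $Q[\sigma]$ be the point of $Q$ that maximises $(\sigma_1x_1,\dots,\sigma_nx_n)$ lexicographically. It is found with $n$ optimisations, and it equals $Q(w)$ for $w_j=\sigma_j\varepsilon^j$ with $\varepsilon>0$ small.

Start with any $\sigma$ and with $x=P[-\sigma]$, and repeat the following step. Find the largest $i$ such that
\[
L'=\{y\in P: y_j=x_j\text{ for all }j<i,\ y_i=x_i+\sigma_i\}
\]
is non-empty, and stop if there is none. Move to $L'[\sigma]$, and then reverse the signs $\sigma_{i+1},\dots,\sigma_n$. One step takes at most $2n$ optimisations.

Let $Q$ be a piece obtained by fixing the first $i-1$ coordinates. We show by downward induction on $i$ that, once $x=Q[-\sigma]$, the procedure follows a Hamiltonian path of $\F(Q)$ without changing $\sigma_1,\dots,\sigma_{i-1}$, and reaches a state where $x=Q[\sigma]$ for the current $\sigma$. This is trivial for $i=n+1$. For $i\le n$, we have $x=L[-\sigma]$, where $L$ is the first layer of $Q$ in the order given by $\sigma_ix_i$. By induction, the procedure traverses $L$ and reaches $L[\sigma]$, where no index larger than $i$ qualifies. If $Q$ has a next layer $L'$, the procedure moves to $L'[\sigma]$, which is a flip by Lemma~\ref{lem:rung}. After the reversal this point is $L'[-\sigma]$, so the argument repeats. In the last layer $L$, we have $L[\sigma]=Q[\sigma]$. The case $i=1$ is the theorem.
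\end{proof}

By Lemma~\ref{lem:classes}, Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:tame}
Let $P$ be a tame polytope that is not a grid.
\begin{enumerate}[label=(\arabic*)]
\item\label{it:corners} Any two distinct corners of $P$ are joined, unless $P$ is a rhombus and both are obtuse.
\item\label{it:cycle} The graph $\F(P)$ has a Hamiltonian cycle.
\end{enumerate}
\end{theorem}

A \defin{split} of $P$ is a pair of non-empty slabs $A=P\cap\{x_i\le t\}$ and $B=P\cap\{x_i\ge t+1\}$. We write $L_A$ and $L_B$ for their layers $x_i=t$ and $x_i=t+1$. For a generic $w$, the points $L_A(w)$ and $L_B(w)$ are corners of $A$ and $B$ respectively, and they are adjacent by Lemma~\ref{lem:rung}. Given a corner $u$ of $A$, we call $w$ \defin{good for $(A,u)$} if $u$ and $L_A(w)$ are joined in $A$, and similarly for $B$. If some $w$ is good for both $(A,u)$ and $(B,v)$, then $u$ and $v$ are joined in $P$.

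\subsection{Good vectors for one side of a split}

For a grid $A$, let $X(A)$ be the set of its directions of odd length, taken up to sign. If $A$ is a segment, we let $X(A)$ consist of its only direction, whatever its length.

\begin{lemma}\label{lem:half}
Let $(A,B)$ be a split of a tame polytope $P$ that has dimension at least three and is not a grid. Assume that $A$ is a grid or satisfies Theorem~\ref{thm:tame}\ref{it:corners}, and let $u$ be a corner of $A$. Then a standard Gaussian vector $w\in\R^n$ is good for $(A,u)$ with probability at least $1/2$.

If the probability is exactly $1/2$, then $A$ is a single layer and a grid, $X(A)$ is non-empty, and the good vectors are the generic vectors for which $\prod_{d\in X(A)}w\cdot d$ has one prescribed sign.
\end{lemma}
\begin{proof}
The vector $w$ is generic almost surely. If $A$ is a point, the probability is one.

Suppose that $\dim L_A\ge2$ and that $u$ is joined to every other corner of $A$. Then $w$ is good unless $L_A(w)=u$. If $u\in L_A$, take two edges of $L_A$ leaving $u$, along linearly independent vectors $d$ and $d'$. The equality $L_A(w)=u$ requires $w\cdot d<0$ and $w\cdot d'<0$, which has probability less than $1/2$. If $u\notin L_A$, it never holds. So $w$ is good with probability more than $1/2$.

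This applies if $A$ is thick. Indeed, $A$ then has dimension at least three and is not a grid by Lemma~\ref{lem:thick}, and $L_A$ is not an extreme layer of $P$, so $\dim L_A\ge2$. By the hypothesis and Lemma~\ref{lem:grid}, it also applies if $A=L_A$, except in the following two cases.

\emph{$A$ is a rhombus and $u$ is obtuse.} Let $p$ be an acute corner, and let $p+d$ and $p+d'$ be the obtuse ones. These three points are pairwise adjacent, so $d$, $d'$ and $d-d'$ belong to $\{0,\pm1\}^n$. Hence $d_ld'_l\ge0$ for every $l$. The supports of $d$ and $d'$ meet, as $A$ is not a grid, so $d\cdot d'>0$. Therefore $w\cdot d$ and $w\cdot d'$ have the same sign with probability more than $1/2$. In that event $A(w)$ is acute, and $w$ is good.

\emph{$A$ is a grid and $X(A)\neq\emptyset$.} Orient the directions away from $u$. The corner $A(w)$ differs from $u$ exactly in the directions $d$ with $w\cdot d>0$. By Lemma~\ref{lem:grid}, $w$ is good if and only if an odd number of them belong to $X(A)$. The directions are orthogonal, so the signs of the numbers $w\cdot d$ are independent and uniform, and the probability is $1/2$.
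\end{proof}

\subsection{Connecting the two sides}

\begin{proof}[Proof of Theorem~\ref{thm:tame}\ref{it:corners}]
We use induction on the number of points. Polytopes of dimension at most one are grids, and dimension two is covered by Lemma~\ref{lem:patch}. So let $\dim P\ge3$, and suppose that two distinct corners $u$ and $v$ are not joined. We determine $P$ in three steps, and then exhibit a path.

\begin{claim}\label{cl:layers}
For every coordinate $i$ with $u_i\neq v_i$, the polytope $P$ has exactly two layers $A$ and $B$. Both are grids, and $X(A)=X(B)$.
\end{claim}
\begin{proof}[Proof of Claim]
Take a split along $i$ with $u\in A$ and $v\in B$. By induction, Lemma~\ref{lem:half} applies to both sides. No vector is good for both $(A,u)$ and $(B,v)$, so both probabilities equal $1/2$. Hence $A$ and $B$ are single layers and grids.

The generic vectors form finitely many open cones, each of positive probability, and on each cone goodness is constant. So every generic vector is good for exactly one side. Goodness for $(A,u)$ changes exactly across the hyperplanes $d^\perp$ with $d\in X(A)$, and likewise for $B$. Thus $X(A)=X(B)$.
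\end{proof}

Fix such a coordinate $i$, with layers $A\ni u$ and $B\ni v$. Note that $P$ is the convex hull of $A\cup B$.

\begin{claim}\label{cl:translate}
We have $B=A+d_0$ for some $d_0\in\{0,\pm1\}^n$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $e$ be an edge of the polytope $A$ of length $m\ge2$. As $A$ is a proper face of $P$, some two-dimensional face $T$ of $P$ contains $e$ and is not contained in $A$. Then $T\cap A=e$, and the points of $T$ lie in two rows parallel to $e$, the second row being $T\cap B$. In a grid or a patch, the lengths of consecutive rows differ by at most one. So $B$ has an edge parallel to $e$, whose length differs from $m$ by at most one. The same holds with $A$ and $B$ exchanged.

The directions of length one lie in $X(A)=X(B)$, so $A$ and $B$ have the same directions. They therefore have dimension $\dim P-1\ge2$, and the equality $X(A)=X(B)$ says that corresponding lengths have the same parity. If two corresponding lengths were different, they would differ by at least two, contrary to the previous paragraph. So $B$ is a translate of $A$, and the translation vector is a flip by Lemma~\ref{lem:rung}.
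\end{proof}

Orienting the directions $d_1,\dots,d_k$ of $A$ away from $u$, and putting $m_0=1$, we obtain
\[
P=u+\sum_{j=0}^k[0,m_j]\,d_j,\qquad v=u+d_0+\sum_{j\in J}m_jd_j,
\]
where $k\ge2$ and $J\subseteq\{1,\dots,k\}$. The set $J$ is non-empty, since otherwise the same vectors would be good for $(A,u)$ and $(B,v)$.

\begin{claim}\label{cl:product}
The polytope $P$ is the product of a rhombus $R$ and a grid $Q$ of positive dimension. The corners $u$ and $v$ are opposite in the copy of $R$ over one corner of $Q$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $j\in J$, and consider the face $R=u+[0,1]\,d_0+[0,m_j]\,d_j$. There is a coordinate $l$ on which $d_0$ vanishes and $d_j$ does not. This is clear if $R$ is a grid. Otherwise $R$ is a patch but not a triangle, and each of its sides lies in a layer of one of its three defining coordinates.

The supports of $d_1,\dots,d_k$ are disjoint, so $d_j$ is the only one of $d_0,\dots,d_k$ that is non-zero at $l$. Hence $u_l\neq v_l$. Claim~\ref{cl:layers}, applied to $l$, shows that $m_j=1$ and that the layer $u+\sum_{h\neq j}[0,m_h]\,d_h$ is a grid. So the support of $d_0$ is disjoint from that of $d_h$ for all $h\notin\{0,j\}$. Since $P$ is not a grid, it meets the support of $d_j$. This determines $j$, so $J=\{j\}$. Moreover, $R$ has four points and is not a grid, so it is a rhombus. The remaining directions span a grid $Q$, and $R$ and $Q$ vary in disjoint sets of coordinates.
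\end{proof}

The cells of a product are the products of cells, so $\F(P)$ is the Cartesian product of $\F(R)$ and $\F(Q)$. By Lemma~\ref{lem:grid}, $\F(Q)$ has a Hamiltonian path starting at any given corner. So $\F(P)$ contains a spanning stack of $m\ge2$ copies of $\F(R)$, in which corresponding nodes of consecutive copies are adjacent, and $u$ and $v$ are opposite in the first copy. Call the acute corners of $R$ $a,a'$ and the obtuse ones $b,b'$.

In a stack of any height, there is a Hamiltonian path between the corners $a$ and $a'$ of the first copy. For height one, take $a,b,b',a'$. For a larger height, the other copies contain a spanning product of a $4$-cycle and a path. By Lemma~\ref{lem:grid}, this product has a Hamiltonian path between the corners $b'$ and $a'$ of its first copy, and we insert this path in place of the edge $b'a'$.

In a stack of height at least two, there is also a Hamiltonian path between the corners $b$ and $b'$ of the first copy. It goes from $b$ to $a$, traverses the other copies by the path just constructed, and returns through $a'$ to $b'$. So $u$ and $v$ are joined in either case, a contradiction.
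\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}\ref{it:cycle}]
Take any split $(A,B)$ of $P$. Unless $A$ is a point, we define a non-constant function $f_A$ on the generic vectors such that $L_A(w)$ and $L_A(w')$ are joined in $A$ whenever $f_A(w)\neq f_A(w')$.
\begin{itemize}
\item If $A$ is a grid with a direction of odd length, then $A=L_A$ by Lemma~\ref{lem:thick}. Let $f_A(w)$ be the class of $A(w)$ in the bipartition of $\F(A)$.
\item If $A$ is a rhombus, then $L_A$ is $A$ or a side of $A$. Let $f_A(w)$ record whether $L_A(w)$ is acute.
\item Otherwise, let $f_A(w)=L_A(w)$.
\end{itemize}
These functions are non-constant, because $L_A$ either equals $A$ or has dimension $\dim P-1\ge1$. They have the required property by Lemma~\ref{lem:grid} and part~\ref{it:corners}. Define $f_B$ in the same way. As $\dim P\ge2$, at most one side is a point.

We choose $w$ and $w'$ on which each of the functions that are defined takes two different values. This is immediate if only one is defined. Otherwise, take $w_1$ and $w_2$ with $f_A(w_1)\neq f_A(w_2)$. If $f_B(w_1)=f_B(w_2)$, take $w_3$ with another value of $f_B$, and pair it with one of $w_1,w_2$ from which $f_A$ distinguishes it.

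Now $L_A(w)$ and $L_A(w')$ are joined in $A$, and $L_B(w)$ and $L_B(w')$ are joined in $B$; for a side that is a point, this holds trivially. The two paths, together with the flips $L_A(w)L_B(w)$ and $L_A(w')L_B(w')$, form a Hamiltonian cycle of $\F(P)$.
\end{proof}

\subsection{An application to orientations}

Frank~\cite{frank82} proved that the $k$-arc-connected orientations of a graph are connected by reversals of directed paths and cycles. Blind, Knauer and Valicov~\cite{bkv} enumerated them by grouping them according to their degrees. With the same grouping, we obtain a Gray code.

\begin{corollary}
Let $k\ge1$ and let $G$ be a $2k$-edge-connected graph. The $k$-arc-connected orientations of $G$ can be listed so that consecutive ones differ by the reversal of one directed path or one directed cycle.
\end{corollary}
\begin{proof}
There is a base polytope $P$ whose points are indegree vectors of orientations of $G$, and such that an orientation is $k$-arc-connected if and only if its indegree vector lies in $P$~\cite{frankbook}. We follow a Hamiltonian path of $\F(P)$. Every orientation under consideration is strongly connected, so a flip $e_a-e_b$ can be performed from any of them by reversing a directed path from $a$ to $b$.

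The orientations with a given indegree vector are the points of a totally unimodular $0/1$-polytope $Q$, whose flips reverse one directed cycle. Every point of $Q$ has the form $Q[-\sigma]$ for some $\sigma$. So the procedure of Theorem~\ref{thm:path} lists these orientations starting from whichever one we have reached.
\end{proof}

\end{document}
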